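# Full-Range Electric-Field Tuning of Josephson Oscillations in Stable Dipolar Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** How far can a static electric field move the Josephson frequency of a condensate of polar molecules? Simulations with a field normal to the condensate plane have reached a factor of about 1.8. We show that the same quasi-two-dimensional Gross-Pitaevskii model allows an unbounded factor when the field lies in the plane, along the barrier. For large condensates and a range of barrier heights, the field alone lowers the frequency continuously from almost the trap frequency to an exponentially small value. The ground state remains unique, symmetric and stable throughout. We also prove that this range is asymptotically optimal: no repulsive contact interaction reaches the trap frequency, and the dipolar correction to this ceiling vanishes in the same limit. The proofs keep the full nonlocal, anisotropic interaction and use neither a two-mode ansatz nor a Thomas-Fermi profile. For NaCs the required field is about 90 V/cm.

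## INTRODUCTION

Two superfluids separated by a barrier exchange particles at a rate set by their relative phase [1]. In a Bose-Einstein condensate (BEC), this Josephson effect appears as an oscillation of the population of a double well [2,3]. Its frequency depends on the interactions, which makes polar molecules attractive for junctions with an electrical control. Such molecules have now been condensed [4], and their condensates have been deformed through controlled anisotropic dipolar forces [5].

Galvez-Poblete *et al.* [6] proposed a NaCs junction tuned by a static field normal to the condensate plane. Their simulations raise the Josephson frequency from 26 Hz to 46 Hz in a 50 Hz trap. The upper end requires fields of kV/cm and above, and at high fields the untrapped gas is roton unstable. They left open the effect of tilting the field.

Several related effects are known. Xiong *et al.* [7] found numerically that the dipole orientation controls self-trapping and symmetry breaking. Dipolar junctions have also been studied through Bogoliubov spectra [8] and two-site models [9]. For contact interactions, Zapata, Sols and Leggett gave the semiclassical tunneling formula [10]. Raising the barrier turns the dipole mode into the Josephson mode [11,12], and Feshbach tuning of a junction has been demonstrated [13]. The barrier-induced shift of the dipole mode has been calculated perturbatively and numerically in one dimension [14,15]. To our knowledge, none of these works determines the range that a field can cover in a fixed junction.

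Here we determine that range for large condensates in thin layers, at fields for which the interaction energy remains nonnegative. It is the entire interval between zero and the trap frequency. The mechanism is the familiar cancellation of contact repulsion by in-plane dipoles [16,17]. What is new is a set of three inequalities for the exact Bogoliubov frequency, and the optimal tuning theorem that follows from them. The inequalities are proved in the Supplemental Material (SM) below.

*A polar condensate in a tilted field*: We use units $\hbar=m=\omega_t=1$, where $\omega_t$ is the in-plane trap frequency. As in Ref. [6], the molecules occupy the lowest Stark state, with induced dipole moment $d(E)$, and the contact coupling $\gamma>0$ does not depend on the field. The normalized order parameter obeys

$$
i\partial_t\chi=\left[-\tfrac12\Delta+V+W|\chi|^2\right]\chi,\qquad V=\frac{r^2}{2}+U(x),\qquad U=V_b\,e^{-x^2/2\sigma^2},\tag{1}
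$$

with $V_b>0$. The shape of the potential is fixed by $\kappa=V_b/\sigma^2$. It has two wells precisely when $\kappa>1$, and its minimum is then $\beta V_b$, with $\beta=(1+\ln\kappa)/\kappa<1$. We write $K=2+\kappa$.

The field is $\mathbf E=E(0,\sin\theta,\cos\theta)$. Thus $\theta=0$ is the configuration of Ref. [6], and $\theta=\pi/2$ points along the barrier. For a Gaussian layer of thickness $l=(\omega_t/\omega_z)^{1/2}$, the operator $W$ is the Fourier multiplier [16,17]

$$
\hat W=\underbrace{\lambda\left[1-\epsilon+3\epsilon\cos^2\theta\,(1-G)\right]}_{\hat W_1}+\underbrace{3\lambda\epsilon\sin^2\theta\,\frac{k_y^2}{k^2}\,G}_{\hat W_2},\tag{2}
$$

$$
G(k)=\frac{l}{\sqrt{2\pi}}\int\frac{k^2\,e^{-q^2l^2/2}}{k^2+q^2}\,dq .
$$

Here $\lambda=N\gamma$ for $N$ molecules, and $\epsilon=d(E)^2/(3\sqrt{2\pi}\,\varepsilon_0\,l\gamma)$ is the relative dipolar strength. It increases continuously from zero with $E$. Let $E_*$ be the field at which $\epsilon=1$. **We assume $0\le E\le E_*$ throughout.**

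The long-wavelength coupling and the strength of the nonlocal part are

$$
w=\lambda\left[1+\epsilon(3\cos^2\theta-1)\right],\qquad \Lambda=3\sqrt{\pi/2}\;\lambda l .
$$

Since $0\le G\le\min(1,\sqrt{\pi/2}\,lk)$, we have

$$
0\le w(1-G)\le\hat W\le3\lambda,\qquad |\hat W-w|\le\epsilon\Lambda k,\qquad 0\le\hat W_2\le\Lambda k_y^2/k .\tag{3}
$$

Because $\hat W\ge0$, the energy is strictly convex in the density. There is therefore a unique positive ground state $\psi$ [17], which is even in $x$ and in $y$. Let $n=\psi^2$, let $\mu$ be the chemical potential, and define

$$
L_-=-\tfrac12\Delta+V+(Wn)-\mu,\qquad L_+f=L_-f+2\psi\,W(\psi f).
$$

We have $L_+\ge L_-\ge0$, so the condensate is energetically stable and all its Bogoliubov frequencies are real.

A small oscillation $\chi=e^{-i\mu t}(\psi+f\cos\omega t-ig\sin\omega t)$ satisfies $L_+f=\omega g$ and $L_-g=\omega f$. The Josephson frequency $\omega_J$ is the lowest frequency with the symmetry of the population imbalance, odd in $x$ and even in $y$ [11,18]. Equivalently,

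$$
\omega_J^2=\min_{f,g}\frac{\langle f,L_+f\rangle\,\langle g,L_-g\rangle}{\langle f,g\rangle^2},\tag{4}
$$

where $f$ and $g$ are real and have that symmetry.

*Three bounds on the Josephson frequency*: Without a barrier, the center of mass oscillates at the trap frequency for any interaction, by the generalized Kohn theorem [19]. Our first result turns this value into a ceiling.

**Proposition 1 (ceiling).** If the interaction is local, that is, if $E=0$ or $l=0$, then $\omega_J<1$ for every coupling and every barrier. In general, if $3\le w\le(3l)^{-4}$, then

$$
\omega_J^2<1+CK^2\epsilon\Lambda\,w^{-3/4}\sqrt{\ln w},\tag{5}
$$

where $C$ is a universal constant.

The usual sum rules bound the lowest frequency only from above. To show that the ceiling is approached, we must also exclude slower modes, including modes at the edge of the cloud. The next result does so.

**Proposition 2 (transparent junction).** Let $E=0$, and suppose that $D=\mu-4V_b-12\mu^{1/3}>0$. With $F=\max|U'|=\sqrt{\kappa V_b/e}$,

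$$
\omega_J^2\ge1-\frac{3F\sqrt{2\mu+1}}{D}.\tag{6}
$$

At $E=E_*$ and $\theta=\pi/2$ the coupling $w$ vanishes. The gas is still far from ideal, because $\Lambda$ can be large. Its mean field has attractive regions, which could in principle open a channel through the barrier. We show that they lower the effective barrier by at most

$$
B=\tfrac32\left(\Lambda/4\pi\right)^{2/3}.
$$

**Proposition 3 (opaque junction).** Let $\kappa>1$ and $\lambda\ge1$. For every $\theta$,

$$
\mu\le\beta V_b+K\left(\sqrt{1+w}+\Lambda^{2/5}\right).\tag{7}
$$

Suppose that $\nu=\mu+B+1<V_b$. Let $x_1$ be the first positive solution of $V(x,0)=\nu$, and set

$$
S=\int_0^{x_1}\sqrt{2[V(x,0)-\nu]}\,dx .
$$

If $e^{2S}\ge15V_b$, then

$$
\omega_J\le14\,\lambda^{1/2}V_b^{3/2}e^{-S}.\tag{8}
$$

The exponent has the semiclassical form found for contact interactions [10]. Equation (8), however, is an inequality for the full nonlocal model.

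*Tuning over the full range*: We now combine the bounds. The notation $a\ll b$ means $a/b\to0$.

**Theorem.** Fix any double-well shape $\kappa>1$. Consider junctions with $\lambda\to\infty$ and

$$
\ln\lambda+\Lambda^{2/3}(\ln\lambda)^{1/3}\ll V_b\ll\lambda^{1/2}.\tag{9}
$$

For all sufficiently large $\lambda$, the following statements hold.

(a) At zero field,

$$
1-5\left(\kappa V_b/\sqrt\lambda\right)^{1/2}\le\omega_J^2<1 .
$$

(b) For a field $E_*$ along the barrier, $\omega_J\le e^{-[1-o(1)]\,s_\kappa V_b}$, where

$$
s_\kappa=\frac1\kappa\int_0^{\sqrt{2\ln\kappa}}\left[t^2+2\kappa e^{-t^2/2}-2-2\ln\kappa\right]^{1/2}dt>0 .
$$

(c) As the field along the barrier grows from $0$ to $E_*$, with all other parameters fixed, $\omega_J$ takes every value between those in (a) and (b).

(d) Uniformly in $E\le E_*$ and in $\theta$, $\omega_J\le1+o(1)$.

In physical units, the set of attainable frequencies therefore converges to $[0,\omega_t]$. The tuning ratio grows at least exponentially in $V_b/\hbar\omega_t$.

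*Proof.* (a) Put $\mu_0=\sqrt{\lambda/\pi}$. Minimizing pointwise over $n\ge0$ gives

$$
\mu\ge\int\left(\frac{r^2n}{2}+\frac{\lambda n^2}{2}\right)\ge\mu_0-\frac1{2\lambda}\int\left(\mu_0-\frac{r^2}{2}\right)_+^2=\frac23\mu_0 .
$$

Hence $D=[1-o(1)]\mu$. Equation (6) then gives the lower bound, with asymptotic constant $(27\sqrt\pi/e)^{1/2}<5$. The upper bound is Proposition 1.

(b) Here $w=0$. Since $\mu\ge\min V$, Eqs. (7) and (9) give $\nu=[\beta+o(1)]V_b$. The substitution $x=\sigma t$ yields $S=[1-o(1)]s_\kappa V_b$. The prefactor in Eq. (8) is $e^{o(V_b)}$ because $\ln\lambda\ll V_b$.

(c) The frequency is continuous in the field (SM, Sec. 1).

(d) Let $c_1=[(1-\beta)/2K]^2$. If $w\le c_1V_b^2$, then $\nu\le[(1+\beta)/2+o(1)]V_b$. In that case $S$ is at least a fixed positive multiple of $V_b$, and Eq. (8) gives $\omega_J\to0$.

Otherwise $c_1V_b^2<w\le3\lambda$. Then $lw^{1/4}=O(\Lambda\lambda^{-3/4})\to0$, so Eq. (5) applies. Its correction is $O(\Lambda V_b^{-3/2}\sqrt{\ln\lambda})$, which vanishes by Eq. (9). ∎

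The proof of (d) also shows that the field need not equal $E_*$ or lie exactly in the plane. The frequency is exponentially small throughout the region

$$
1+\epsilon(E)(3\cos^2\theta-1)\le c_1V_b^2/\lambda .
$$

*Physical regime and limitations*: Barriers satisfying Eq. (9) exist exactly when $\mu_0\ln\lambda\ll\omega_z/\omega_t$. Up to the logarithm, this is the condition for the gas to be quasi-two-dimensional. The limit is reached for a fixed molecule and a fixed layer by increasing $N$ and weakening the in-plane trap. One example is $l=\lambda^{-1/3}$ with $V_b=\lambda^{0.47}$.

The field $E_*$ does not change along such a sequence. Reference [6] uses $m=2.588\times10^{-25}$ kg, $\gamma=6.71\times10^{-44}$ J m² and a transverse frequency that we read as $\omega_z=2\pi\times10$ kHz. The layer thickness is then 80.5 nm, and $\epsilon=1$ corresponds to $d=0.18$ D. For a weakly polarized rotor, $d\simeq p_o^2E/3B_{\rm rot}$. With $p_o=4.6$ D and $B_{\rm rot}/h=1.736$ GHz, this gives $E_*\simeq88$ V/cm.

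Our statements concern small oscillations in the mean-field model (1). They do not include losses, a field dependence of $\gamma$, or the quantum phase fluctuations that matter at very weak tunneling [10]. The constants are also conservative. The device of Ref. [6] has $\lambda\simeq7\times10^3$, $\Lambda\simeq1.9\times10^3$ and $V_b=50$, and lies outside the range where Eqs. (6) and (8) are informative. We claim no numerical tuning ratio for that particular device.

## CONCLUSIONS

Within the quasi-two-dimensional mean-field model, a weak static field along the barrier can carry a fixed molecular junction from nearly free sloshing to exponentially slow tunneling. The sweep is continuous and crosses no roton, collapse or symmetry-breaking instability. For large condensates it covers the interval from zero to the trap frequency, and no tuning of a repulsive contact interaction could cover more. Whether the sweep is monotonic, and how it changes at large oscillation amplitude, remain open.

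## SUPPLEMENTAL MATERIAL

### 1. Preliminaries

Unlabeled norms are $L^2$ norms, and $\int_k=\int d^2k/(2\pi)^2$. The operator $W$ is bounded on every Sobolev space. Elliptic regularity and the harmonic confinement then make $\psi$ and the Bogoliubov modes smooth and rapidly decaying.

Differentiating the stationary equation $L_-\psi=0$, and applying the product rule, gives

$$
L_+\partial_i\psi=-(\partial_iV)\psi,\qquad L_-(h\psi)=-\tfrac12(\Delta h)\psi-\nabla h\cdot\nabla\psi,\tag{S1}
$$

$$
\langle h\psi,L_-h\psi\rangle=\tfrac12\int n|\nabla h|^2 .\tag{S2}
$$

Put $u=\ln\psi$. Pairing the first identity in (S1) with $\partial_i\psi$ and using (S2), we obtain

$$
\int n|\nabla\partial_iu|^2+\langle\partial_in,W\partial_in\rangle=\int n\,\partial_i^2V,\qquad i=x,y.\tag{S3}
$$

By (S2), the kernel of $L_-$ is spanned by $\psi$. On functions odd in $x$ and even in $y$, both $L_\pm$ are thus strictly positive, with compact inverses. On this space $\omega_J^{-1}=\|L_+^{-1/2}L_-^{-1/2}\|$, which is Eq. (4).

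To prove continuity, take a convergent sequence of parameters $(\epsilon,\theta)$. The multipliers $\hat W$ converge uniformly. The ground states are bounded in the energy space, which embeds compactly in $L^2\cap L^4$. By uniqueness, they converge there to the limiting ground state. The stationary equation bounds them in $H^3$, so they also converge in $H^2$. Hence $\psi$ and $Wn$ converge uniformly, the changes of $L_\pm$ tend to zero in operator norm, and $\omega_J$ converges.

### 2. Proof of Proposition 1

*Trial functions.* The Kohn mode is $f=-\psi_x$, $g=x\psi$. We keep only the part of $f$ where the density decreases outward.

Let $f_\pm$ be the odd extensions of the positive and negative parts of $-\psi_x$ on $x>0$. Then $-\psi_x=f_+-f_-$, and $f_+f_-=\nabla f_+\cdot\nabla f_-=0$ almost everywhere. With $g=x\psi$,

$$
\langle g,L_-g\rangle=\tfrac12,\qquad M:=\langle f_+,g\rangle\ge\langle-\psi_x,x\psi\rangle=\tfrac12 .
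$$

Set $p_\pm=\psi f_\pm$ and $X=\langle p_+,(W-w)p_-\rangle$. Local terms do not couple $f_+$ to $f_-$. Since $xU'<0$ for $x\ne0$, Eq. (S1) gives

$$
\langle f_+,L_+f_+\rangle=\langle f_+,(x+U')\psi\rangle+2X<M+2X .
$$

Equation (4) therefore yields $\omega_J^2<1/(2M)+X/M^2\le1+4|X|$.

Next use Eq. (3), the inequality $\int_kk|\hat p|^2\le\|p\|\|\nabla p\|$, and the fact that $p_\pm$ are disjoint with $p_+-p_-=-n_x/2$:

$$
|X|\le\frac{\epsilon\Lambda}{2}\sum_\pm\|p_\pm\|\|\nabla p_\pm\|\le\frac{\epsilon\Lambda}{8}\|n_x\|\|\nabla n_x\| .
$$

Thus

$$
\omega_J^2<1+\tfrac12\epsilon\Lambda\|\nabla n\|\|\Delta n\| .\tag{S4}
$$

This proves the first assertion.

*Density estimates.* Summing (S3) over $i$, with $\Delta V\le K$, gives

$$
\int n|\nabla^2u|^2+\int_kk^2\hat W|\hat n|^2\le K,\tag{S5}
$$

where $\nabla^2u$ is the Hessian. Define

$$
A=\|n\|_\infty,\qquad J=\int n^2|\nabla^2u|^2\le KA,\qquad I=\int n^2|\nabla u|^4=\int|\nabla\psi|^4 .
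$$

Since $\nabla(n^2)=4n^2\nabla u$, integration by parts gives

$$
I=-\frac14\int n^2\left(|\nabla u|^2\Delta u+2\nabla u\cdot\nabla^2u\,\nabla u\right)\le\frac{2+\sqrt2}{4}\sqrt{IJ}.
$$

Hence $I\le J$. From $\Delta n=n(2\Delta u+4|\nabla u|^2)$ we obtain $\|\Delta n\|\le7\sqrt{KA}$.

Put $k_0=w^{1/4}$. The hypothesis gives $G\le1/2$ for $k\le k_0$. Equations (3) and (S5) then imply

$$
\int_{k<k_0}k^2|\hat n|^2\le2K/w .
$$

We now split the bound $A\le\int_k|\hat n|$ at $1/k_0$ and $k_0$, as in the Brezis-Gallouet argument [20]. In the first region we use $|\hat n|\le1$, and in the other two the Cauchy-Schwarz inequality. With $C$ denoting universal constants,

$$
A\le C\left[w^{-1/2}+\sqrt{K\ln w/w}+\sqrt{KA}\;w^{-1/4}\right].
$$

It follows that $A\le CK\sqrt{\ln w/w}$. Consequently,

$$
\|\Delta n\|^2\le CK^2\sqrt{\frac{\ln w}{w}},\qquad \|\nabla n\|^2\le\frac{2K}{w}+\frac{\|\Delta n\|^2}{k_0^2}\le CK^2\frac{\sqrt{\ln w}}{w}.
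$$

Substitution into (S4) proves Eq. (5). ∎

### 3. Proof of Proposition 2

At zero field, $L_+=L_-+2\lambda n$ is a strictly positive Schrödinger operator. It obeys the maximum principle: $L_+v\ge0$ implies $v\ge0$, as one sees by testing against the negative part of $v$. This holds on the plane, and also on $x>0$ for odd $v$.

*Step 1: pointwise bounds.* At a maximum of $\psi$, the stationary equation gives $\lambda n\le\mu$, so this bound holds everywhere. By (S1),

$$
(L_++1)(\psi_x+x\psi)=(2\lambda nx-U')\psi\ge0\qquad(x>0).
$$

Therefore $-\psi_x\le x\psi$ on $x>0$.

We also claim that

$$
\lambda n\ge\mu-V_b-r^2/2-4\mu^{1/3}.\tag{S6}
$$

It suffices to consider a point $\mathbf r_0$ with $r_0\le R=\sqrt{2\mu}$. Put $\rho=2R^{-1/3}$ and $b=(1-t)_+^2$, where $t=|\mathbf r-\mathbf r_0|^2/\rho^2$. For $t<1$,

$$
-\tfrac12\Delta b=4(1-2t)/\rho^2\le4b/\rho^2 .
$$

Let $\mathbf r_1$ maximize $b/\psi$. There $\Delta b/b\le\Delta\psi/\psi$, and so $\mu-V(\mathbf r_1)-\lambda n(\mathbf r_1)\le4/\rho^2$. Moreover $n(\mathbf r_0)\ge n(\mathbf r_1)$, because $b(\mathbf r_0)=1\ge b(\mathbf r_1)$. Hence

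$$
\lambda n(\mathbf r_0)\ge\mu-V_b-\frac{(r_0+\rho)^2}{2}-\frac4{\rho^2}\ge\mu-V_b-\frac{r_0^2}{2}-3R^{2/3}-2R^{-2/3}.
$$

The assumption $D>0$ implies $\mu>41$, and then $3R^{2/3}+2R^{-2/3}\le4\mu^{1/3}$. This proves (S6).

*Step 2: an exact formula for the frequency.* Replacing $f$ and $g$ by $\operatorname{sgn}(x)|f|$ and $\operatorname{sgn}(x)|g|$ does not increase the quotient (4). We may therefore choose the Josephson mode with $f,g\ge0$ on $x>0$. Write $\omega=\omega_J$ and $(v,v')=\int_{x>0}vv'$, and normalize the mode by $(f,x\psi)=1$.

On the line $x=0$ we have $f=g=0$ and $f_x,g_x\ge0$. Green's formula gives, for any smooth, rapidly decaying $p$ that is nonnegative on this line,

$$
(f,L_+p)\le\omega(g,p),\qquad(g,L_-p)\le\omega(f,p).\tag{S7}
$$

Equality holds if $p$ vanishes on the line.

Taking $p=x\psi$ in the second relation gives $(g,-\psi_x)=\omega$. Taking $p=-\psi_x$ in the first then gives $(f,(x+U')\psi)=\omega^2$. Thus

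$$
1-\omega^2=(f,|U'|\psi)\le F\,(f,\psi).\tag{S8}
$$

It remains to bound $(f,\psi)$.

*Step 3: dilation.* We use the scaling symmetry of the two-dimensional contact interaction [21]. Applying $\mathbf r\cdot\nabla$ to the stationary equation gives

$$
L_+(\mathbf r\cdot\nabla\psi)=-\left[2(V+\lambda n-\mu)+\mathbf r\cdot\nabla V\right]\psi .
$$

Let $p=\psi/2-\mathbf r\cdot\nabla\psi$. By (S6) and the bound $2U+xU'\ge-V_b$,

$$
L_+p=(3\lambda n+2r^2-2\mu+2U+xU')\psi\ge(D+r^2/2)\psi .
$$

In particular $p\ge0$ on the whole plane. By (S1), we also have $p=L_-(r^2\psi/2)+3\psi/2$. Applying both parts of (S7),

$$
D(f,\psi)+\tfrac12(f,r^2\psi)\le\omega(g,p)\le\tfrac12\omega^2(f,r^2\psi)+\tfrac32\omega(g,\psi).
$$

Since $\omega<1$,

$$
D\,(f,\psi)\le\tfrac32\,\omega(g,\psi).\tag{S9}
$$

*Step 4: the bound on $(g,\psi)$.* First, by Step 1,

$$
\omega(g,x\psi)=(f,L_+x\psi)=(f,2\lambda nx\psi-\psi_x)\le2\mu+1.\tag{S10}
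$$

Next let $v$ be the odd solution of $L_+v=-U'\psi$. Since $L_+(v-\psi_x)=x\psi$, the maximum principle gives $v\ge0$ and $v\ge\psi_x$ on $x>0$. By (S8), $\omega(g,v)=1-\omega^2$.

For $\xi>0$, define $\varphi$ on $x\ge0$ by $\varphi(0)=0$ and $\varphi'=(1-x/\xi)_+^2$. Then $0\le\varphi\le x$ and $0\le\varphi'\le1$. By (S1),

$$
\xi^{-1}(1-x/\xi)_+\psi=L_-(\varphi\psi)+\varphi'\psi_x\le L_-(\varphi\psi)+v .
$$

Pairing with $\omega g$ gives

$$
\omega\big(g,(1-x/\xi)_+\psi\big)\le\xi\left[\omega^2(f,\varphi\psi)+1-\omega^2\right]\le\xi .
$$

Now use $1\le(1-x/\xi)_++x/\xi$ together with (S10), and choose $\xi=\sqrt{2\mu+1}$. The result is $\omega(g,\psi)\le2\sqrt{2\mu+1}$. With (S8) and (S9), this proves Eq. (6). ∎

### 4. Proof of Proposition 3

*Step 1: the chemical potential.* Let $\mathcal E$ be the ground-state energy. Then $\mu=\mathcal E+\frac12\langle n,Wn\rangle$ and $\frac12\langle n,Wn\rangle\le\mathcal E-\beta V_b$. Hence $\mu-\beta V_b\le2(\mathcal E-\beta V_b)$.

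Take the trial density $e^{-|\mathbf r-\mathbf r_0|^2/a^2}/\pi a^2$, centered at a minimum of $V$. The Hessian of $V$ is at most $1+\kappa$, and $\hat W\le w+\Lambda k$. The Gaussian integrals give

$$
\mu-\beta V_b\le(1+\kappa)a^2+\frac{1+w/2\pi}{a^2}+\frac{\Lambda}{\sqrt{8\pi}\,a^3}.
$$

For $a^2=\sqrt{1+w}+\Lambda^{2/5}$, the last two terms add up to at most $a^2$. This proves Eq. (7).

*Step 2: the attractive part of the mean field.* The function $1-G$ is a positive average of $q^2/(k^2+q^2)$. Each of these multipliers has a positive (Yukawa) kernel, so $W_1n\ge0$ pointwise.

To control $\Phi=W_2n$, note that the barrier does not depend on $y$. Equation (S3) therefore gives $\langle n_y,Wn_y\rangle\le1$, whatever the barrier height. By Eq. (3) and $\hat W_2\le\hat W$,

$$
\int_kk|\hat\Phi|^2\le\Lambda\int_kk_y^2\hat W_2|\hat n|^2\le\Lambda .
$$

Let $v$ be real and normalized, with $P=\|\nabla v\|$. Integrating $v^2$ against the identity $\nabla\cdot(\mathbf r/r)=1/r$ gives $\int v^2/|\mathbf r-\mathbf r'|\le2P$ for every $\mathbf r'$. The Cauchy-Schwarz inequality in Fourier space then yields

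$$
\left|\int\Phi v^2\right|^2\le\frac{\Lambda}{2\pi}\iint\frac{v^2(\mathbf r)\,v^2(\mathbf r')}{|\mathbf r-\mathbf r'|}\le\frac{\Lambda P}{\pi}.
$$

The minimum of $P^2/2-\sqrt{\Lambda P/\pi}$ is $-B$, attained at $P^3=\Lambda/4\pi$. Thus $-\frac12\Delta+(Wn)\ge-B$, and

$$
L_-\ge V(x,0)-\nu+1 .\tag{S11}
$$

*Step 3: the population under the barrier.* We use an exponential weight, following Agmon [22]. Define

$$
\mathcal A(x)=\int_{|x|}^{x_1}\sqrt{2[V(s,0)-\nu]}\,ds\quad(|x|<x_1),\qquad \mathcal A=0\ \text{elsewhere}.
$$

Insert $h=e^{\mathcal A}$ into (S2) and apply (S11). On $|x|<x_1$, the term $\mathcal A'^2/2$ cancels $V(x,0)-\nu$. What remains is

$$
\int_{|x|<x_1}e^{2\mathcal A}n\le\int_{|x|>x_1}\left[\nu-1-V(x,0)\right]n\le V_b .
$$

Put $\delta=(2V_b)^{-1/2}$, so that $|\mathcal A'|\le1/\delta$. The hypothesis implies $S>1$, and hence $\delta<x_1$. Since $\mathcal A\ge S-1$ on $|x|\le\delta$,

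$$
\int_{|x|<\delta}n\le\tau:=e^2V_b\,e^{-2S}\le\tfrac12 .
$$

*Step 4: population transfer.* In Eq. (4) take $f=g=H\psi$, where $H=x/\delta$ for $|x|<\delta$ and $H=\operatorname{sgn}x$ otherwise. Then

$$
\langle f,g\rangle\ge\tfrac12,\qquad\langle g,L_-g\rangle\le V_b\tau .
$$

Ladyzhenskaya's inequality gives $\|n\|^2\le\|\psi_x\|\|\psi_y\|\le\frac12\|\nabla\psi\|^2\le\mu<V_b$. With $\hat W\le3\lambda$ and $\lambda\ge1$,

$$
\langle f,L_+f\rangle\le V_b\tau+6\lambda\|n\|^2\le\tfrac{13}{2}\lambda V_b .
$$

Therefore $\omega_J^2\le26\lambda V_b^2\tau=26e^2\lambda V_b^3e^{-2S}$. Since $26e^2<14^2$, this proves Eq. (8). ∎
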